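\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newcommand{\Z}{\mathbb Z}

\title{Minimum Degree Conditions for Three Edges on $r+1$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_3^r$ be the $r$-graph with $r+1$ vertices and $3$ edges. Clemen showed that its Tur\'an density is $\Omega(r^{-2}\log^{1/2}r)$, and the order is now known to be $1/r$. These results concern the average degree. We prove lower bounds that hold at every set of $\ell$ vertices, that is, for the $\ell$-degree Tur\'an density $\pi_\ell$:
\begin{itemize}
\item For all $\ell\le r-\log^4r$ we determine the order of magnitude:
$$\pi_\ell(H_3^r)=\Theta(1/r).$$
\item For all $\ell\le r-2$ we show that $\pi_\ell(H_3^r)=\Omega\big(1/(r\log^4r)\big)$. For the remaining value $\ell=r-1$, the codegree density, we replace the exponentially small bound $2^{1-r}$ by $\Omega(r^{-8})$.
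\end{itemize}
\end{abstract}

\section{Introduction}
An \emph{$r$-graph} is a family of $r$-element sets of vertices, called \emph{edges}. The \emph{degree} of a vertex set is the number of edges containing it, and the \emph{minimum $\ell$-degree} is the least degree of an $\ell$-set. For $0\le\ell<r$, let $\mathrm{ex}_\ell(n,H)$ be the largest minimum $\ell$-degree of an $H$-free $r$-graph on $n$ vertices. The \emph{$\ell$-degree Tur\'an density} of $H$ is
$$\pi_\ell(H)=\lim_{n\to\infty}\frac{\mathrm{ex}_\ell(n,H)}{\binom{n}{r-\ell}}.$$
The limit exists, see \cite{LM,MZ}. Here $\pi_0=\pi$ is the Tur\'an density and $\pi_{r-1}$ is the \emph{codegree density}. By averaging,
\begin{equation}\label{mono}
\pi(H)=\pi_0(H)\ge\pi_1(H)\ge\dots\ge\pi_{r-1}(H),
\end{equation}
so a lower bound becomes stronger as $\ell$ grows. We study these densities for $H_3^r$, the $r$-graph with $3$ edges on $r+1$ vertices. Throughout, $\log$ has base $2$ and implied constants are absolute unless stated otherwise.

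\subsection{Range 1: Sets of at most $r-\log^4r$ vertices}
Double counting gives $\pi(H_3^r)\le1/r$, see \cite{GS}. The lower bound $2^{1-r}$ of Frankl and F\"uredi~\cite{FF} was raised to $r^{-2}$ by Sidorenko~\cite{Sid}, to $\Omega(r^{-2}\log^{1/2}r)$ by Clemen~\cite[Theorem~1.2]{Cle}, and to $r^{-1-o(1)}$ by Yang and Zhu~\cite{YZ}. Pikhurko, Yang and Zhu~\cite{PYZ} then proved $\pi(H_3^r)\ge(\mathrm e^{-1}-o(1))/r$. They report that Pickhardt obtained the order $1/r$ independently.

The constructions in \cite{Cle} and \cite[Theorem~1.1]{PYZ} are blow-ups. Two vertices from the same part lie in no edge, so their minimum $\ell$-degree is zero already for $\ell=2$. Our main result is that the order $1/r$ nevertheless persists until $\ell$ is almost $r$.

\begin{theo}\label{main}
There is a constant $c>0$ such that, for all sufficiently large $r$ and all $0\le\ell\le r-\log^4r$,
$$\frac cr\le\pi_\ell(H_3^r)\le\frac1r.$$
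\end{theo}

\subsection{Range 2: The largest sets}
The directed simplices of a random $(r-1)$-tournament give $\pi_{r-1}(H_3^r)\ge2^{1-r}$; see \cite{LT,RRS} for this construction. It is optimal for $r=3$ by a theorem of Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV}. Reiher, R\"odl and Schacht~\cite{RRS} showed that $2^{1-r}$ is also the right answer, for every $r$, under a uniform density condition. We know of no better general bound on $\pi_\ell(H_3^r)$ for $\ell$ close to $r$. The next two results show that the decay is polynomial for every $\ell$.

\begin{theo}\label{links}
$\pi_{r-2}(H_3^r)=\Omega\left(\dfrac1{r\log^4r}\right)$. Hence $\pi_\ell(H_3^r)=r^{-1-o(1)}$ uniformly for $\ell\le r-2$.
\end{theo}

\begin{theo}\label{codeg}
$\pi_{r-1}(H_3^r)\ge\dfrac1{1000\,r^8}$ for every $r\ge3$.
\end{theo}

We were unable to decide whether the codegree density also has order $1/r$. We do not improve the constant $\mathrm e^{-1}$ for $\ell=0$, nor the bound on distinct slopes in \cite{Cle}.

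\subsection{Tools}
The proofs of Theorems~\ref{main} and~\ref{links} use the case $\ell=0$ as an input.

\begin{theo}[Pikhurko, Yang, Zhu {\cite[Theorem~1.1]{PYZ}}]\label{pyz}
$\liminf_{s\to\infty}s\,\pi(H_3^s)\ge\mathrm e^{-1}$.
\end{theo}

Since $\pi(H_3^s)>0$ for each $s\ge2$, we may fix $c_0>0$ with $\pi(H_3^s)\ge c_0/s$ for all $s\ge2$.

We also use two standard probabilistic results. Hoeffding's inequality~\cite{Hoe} says that a sum of independent variables with values in intervals $[0,p_i]$ falls below its mean by at least $\lambda$ with probability at most $\exp(-2\lambda^2/\sum p_i^2)$. The local lemma (see \cite{MR}) is used in the following form. Consider finitely many events, each determined by some of a family of independent variables. Suppose that, for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.

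The difficulty with minimum degree is that any labeling of the vertices by finitely many values leaves $\ell$-sets whose vertices all look alike. We therefore let the vertices of an edge label each other, and arrange that the three edges of a potential copy of $H_3^r$ use the same labels. Additive checksums are used as in Graham and Sloane~\cite{GrS}, and combining one with colorings of its classes is an idea from the work of Pikhurko, Yang and Zhu~\cite{YZ,PYZ}. Our choice of the labeling vertex in Section~\ref{sec:main} is modeled on the exponential mechanism of McSherry and Talwar~\cite{MT}.

Section~\ref{sec:main} begins with three general facts and then proves Theorem~\ref{main}. Section~\ref{sec:top} contains the proofs of Theorems~\ref{links} and~\ref{codeg}.

\section{Range 1: Sets of at most $r-\log^4r$ vertices}\label{sec:main}

\subsection{Observations about random constructions}
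We always write a copy of $H_3^r$ as $T-x,\,T-y,\,T-z$, where $|T|=r+1$ and $x,y,z\in T$ are distinct.

\begin{obs}\label{one}
If a set $W$ meets each of $T-x,T-y,T-z$ in exactly one vertex, then this is the same vertex all three times.
\end{obs}
\begin{proof}
We have $1\le|W\cap T|\le2$, and $|W\cap T|=2$ would force $x,y,z\in W$.
\end{proof}

\begin{lemma}\label{color}
Let $W$ be a finite set and let $m,q$ be positive integers. There is a random partial coloring $\chi$ of the subsets of $W$, with colors in $\Z_q$, such that
\begin{itemize}
\item[a)] for distinct $x,y,z\in K\subseteq W$, the sets $K-x,K-y,K-z$ never all receive the same color;
\item[b)] each set of size at most $m$ is left uncolored with probability at most $\exp(-c_0q/m)$.
\end{itemize}
\end{lemma}
\begin{proof}
Sets of size at most $1$ get color $0$. For $2\le s\le\min\{m,|W|\}$, averaging gives an $H_3^s$-free $s$-graph on $W$ of density at least $\pi(H_3^s)\ge c_0/m$. Take its images under $q$ independent random permutations of $W$. Color an $s$-set by the first image that contains it, if there is one.
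\end{proof}

Call a random $r$-graph on $[n]$ \emph{local} if independent random \emph{labels} are attached to the subsets of $[n]$, and whether a given $r$-set $e$ is an edge is determined by the labels of the subsets of $e$. A set may carry several labels. For example, $\phi(w,u)$ below is attached to $\{w,u\}$.

\begin{lemma}\label{local}
Fix $r$, $\ell$ and $p$. Suppose that for every large $n$ there is a local random $r$-graph on $[n]$ which is always $H_3^r$-free and has the following property. For every $\ell$-set $S$, conditioned on any values of the labels of the subsets of $S$, the expected degree of $S$ is at least $p\binom n{r-\ell}$. Then $\pi_\ell(H_3^r)\ge p$.
\end{lemma}
\begin{proof}
Put $t=r-\ell$, fix $S$, and condition on the labels of its subsets. The degree of $S$ is a sum of indicators $I_X$ over the $t$-sets $X$ disjoint from $S$. Each $I_X$ is independent of the family of all $I_Y$ with $Y\cap X=\emptyset$. Hence, in the expansion of the $2r$-th central moment, the term of $(X_1,\dots,X_{2r})$ vanishes unless each $X_i$ meets another one. In that case the union of the $X_i$ has at most $2rt-r$ vertices. So the moment is $O_r(n^{2rt-r})$, and the degree deviates from its mean by $\varepsilon n^t$ with probability $O_{r,\varepsilon}(n^{-r})$. A union bound over the at most $n^{r-1}$ sets $S$ finishes the proof.
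\end{proof}

\subsection{A random acceptance rule}
Let $r$ be large and set
$$d=\lfloor\log r\rfloor,\qquad t=d^4,\qquad N=4r^3,\qquad q=128r.$$
Fix a prime $p$ with $4d^2<p\le8d^2$. As $(2r/t)p^2\le q$, we can fix an injection
$$\iota:\{1,\dots,\lfloor2r/t\rfloor\}\times\Z_p^2\to\Z_q.$$
Split $[n]$ into two intervals $V_1,V_2$ of almost equal length, the \emph{halves}. Suppose we are given values $\phi(w,u)\in[N]$ for all $(w,u)\in[n]^2$, and bits $\beta(A,v)$ for all subsets $A$ of one half and vertices $v$ of the other.

Let $e=\{v_1<\dots<v_r\}$. The \emph{pattern} of $e$ consists of $|e\cap V_1|$ and the array $(\phi(v_i,v_j))_{i,j}$. The \emph{bit} of a vertex $v\in e\cap V_i$ is $\beta(e\cap V_{3-i},v)$. We call $v\in e$ \emph{generic} if $\phi(w,u)\ne\phi(w,u')$ whenever $w,u,u'\in e$, $u\ne u'$ and $v\in\{w,u,u'\}$.

A \emph{rule} $\omega$ consists of the following objects. In a \emph{random rule} they are independent, and all except $\chi$ are uniform.
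\begin{itemize}
\item Numbers $U_1,\dots,U_r\in[0,1]$.
\item Functions $h:[N]\to[8r]$ and $g:[N]\to\Z_p$.
\item A coloring $\chi$ from Lemma~\ref{color}, with $W=[N]$, $m=r$ and $q$ colors.
\item A target $\zeta\in\Z_2\times\Z_3\times\Z_3\times\Z_2\times\Z_2\times\Z_q$.
\end{itemize}
The rule \emph{accepts} $e$ if all requirements of the following four steps are met. They involve only the pattern and the bits of $e$.

\medskip\noindent\emph{Step 1: a vertex that distinguishes almost all of $e$.}
For $v\in e$ let $b(v)=r-|\{\phi(v,u):u\in e\}|$. Put
$$Z=\sum_{v\in e}2^{-b(v)},\qquad\theta=\lceil\log Z\rceil,\qquad\rho_j=\tfrac1{12}\,2^{-b(v_j)-\theta}\quad(1\le j\le r),$$
and $\rho_0=\rho_{r+1}=0$. We require $Z\ge1$, and that some index $i$ satisfies
\begin{equation}\label{index}
U_i\le\rho_i\qquad\text{and}\qquad U_j>2\max\{\rho_{j-1},\rho_j,\rho_{j+1}\}\quad\text{for all }j\ne i.
\end{equation}
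This index is unique. We call $w=v_i$ the \emph{first seed}. We also require that $b(w)\le d$, that $w$ has bit $1$, and that $v_{i-1}$ and $v_{i+1}$, where they exist, have bit $0$.

\medskip\noindent\emph{Step 2: a vertex that distinguishes the rest.}
Write $f(u)=\phi(w,u)$, and call the nonempty fibers of $f$ on $e$ its \emph{classes}. Let $D$ be the union of the classes of size at least $2$, so that $|D|\le2d$. Let
$$C=\{v\in e\setminus D:\ \phi(v,\cdot)\text{ is injective on }D\}.$$
We require $|C|\ge t$, and that exactly one vertex $w'\in C$ satisfies $h(f(w'))\le2r/|C|$. This is the \emph{second seed}. Put $k=h(f(w'))$. We require that no other vertex $u\in e$ has $h(f(u))=k$.

\medskip\noindent\emph{Step 3: a color.}
Write $\psi(u)=g(\phi(w',u))$. We require that $\psi$ is injective on $D$ and that $\chi$ colors the set $f(e)$. Put
$$\sigma=\chi(f(e))+\iota\Big(k,\ \sum_{u\in D}\psi(u),\ \sum_{u\in D}\psi(u)^2\Big).$$
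Let $M=\{\psi(\min K):K\text{ is a class of size at least }2\}$ and $\mu=|\{u\in e:\psi(u)\in M\}|$.

\medskip\noindent\emph{Step 4: the checksum.}
We require that $(|e\cap V_1|,\ \theta,\ |D|,\ |C|,\ \mu,\ \sigma)$ reduces to $\zeta$.

\begin{lemma}\label{free}
For every rule and all $\phi$ and $\beta$, the accepted sets form an $H_3^r$-free $r$-graph.
\end{lemma}
\begin{proof}
Suppose that $T-x,T-y,T-z$ are accepted. By the first coordinate in Step~4, the vertices $x,y,z$ lie in the same half.

We first show that the three sets have the same first seed. Let $e,e'$ be two of them, and mark the quantities $b,Z,\theta,\rho$ of $e'$ with a prime. For $v\in e\cap e'$ we have $|b(v)-b'(v)|\le1$. Thus $Z'\le2Z+1\le3Z$, and likewise $Z\le3Z'$. Hence $|\theta-\theta'|\le2$, and Step~4 gives $\theta=\theta'$. Suppose that $e$ has index $i$ and that its first seed belongs to $e'$. This vertex has a position $j\in\{i-1,i,i+1\}$ in $e'$, and $U_i\le\rho_i\le2\rho'_j$. By \eqref{index}, the index of $e'$ is then $i$ too.

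Consequently, if $T-x$ and $T-y$ had different indices, their first seeds would be $y$ and $x$. Both belong to $T-z$, which would then have both indices. So the three sets have a common index $i$. Writing $T=\{u_1<\dots<u_{r+1}\}$, each first seed is $u_i$ or $u_{i+1}$. Assume that both occur. Then one of $x,y,z$ is at most $u_i$ and another is at least $u_{i+1}$, so $u_i$ and $u_{i+1}$ lie in the half of $x,y,z$. The part $A$ of $T$ in the other half is common to the three sets, and therefore $\beta(A,u_i)=\beta(A,u_{i+1})=1$. But one of the three sets contains both $u_i$ and $u_{i+1}$, and Step~1 requires one of these bits to be $0$.

So $w$ and $f$ are common to the three sets. Define the classes of $T$ and the set $D_T$ as in Step~2. Removing a vertex from $T$ shrinks $D_T$ by $0$, $1$ or $2$ vertices, according as its class has size $1$, at least $3$, or $2$. Since $|D|\bmod3$ is prescribed, the same alternative holds for $x$, $y$ and $z$.

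\medskip\noindent\emph{Case 1: the classes of $x,y,z$ have size $1$.}
All three sets have $D=D_T$. Their sets $C$ are $C_T\setminus\{x\}$, $C_T\setminus\{y\}$ and $C_T\setminus\{z\}$, where $C_T$ is defined from $T$ as in Step~2. These sizes have equal parity, so they are equal. Observation~\ref{one}, applied to $\{v\in C_T:h(f(v))\le2r/|C|\}$, shows that the second seed is common. Hence so is the second summand of $\sigma$. It follows that $f(T)-f(x)$, $f(T)-f(y)$ and $f(T)-f(z)$ have the same color. As $f(x),f(y),f(z)$ are distinct, this contradicts Lemma~\ref{color}~a).

\medskip
In the other two cases all three sets have image $f(T)$. Since $\iota$ is injective, they agree in $k$, in $\sum_D\psi$ and in $\sum_D\psi^2$. Observation~\ref{one}, applied to $\{u\in T:h(f(u))=k\}$, shows that they have the same second seed, and so the same function $\psi$.

\medskip\noindent\emph{Case 2: the classes of $x,y,z$ have size at least $3$.}
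The three sets $D$ are $D_T-x$, $D_T-y$ and $D_T-z$. Thus $\psi(y)=\psi(z)$, although $\psi$ is injective on $D_T-x$.

\medskip\noindent\emph{Case 3: the classes of $x,y,z$ have size $2$.}
Each set $D$ is $D_T$ without the class of the removed vertex. As $p$ is odd, the two power sums show that these classes carry the same multiset of $\psi$-values. If they are three different classes, two of them lie in the set $D$ of $T-x$, contradicting injectivity. So we may assume that they are $\{x,y\}$ and $\{z,z'\}$. Then $T-x$ and $T-y$ have the same set $M$. By injectivity on $D$, it contains exactly one of $\psi(z),\psi(z')$, and hence exactly one of $\psi(x),\psi(y)$. The values of $\mu$ for $T-x$ and $T-y$ therefore differ by $1$, contradicting Step~4.
\end{proof}

\begin{lemma}\label{accept}
There is a constant $c_1>0$ with the following property. For every pattern with at least $t$ generic vertices, if the $r$ bits are uniform and independent, then an independent random rule accepts with probability at least $c_1/r$.
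\end{lemma}
\begin{proof}
The four steps use separate randomness, so we treat them in turn.

Generic vertices have $b=0$, so $Z\ge t\ge2$. The vertices with $b>d$ contribute at most $r2^{-d-1}<1$ to $Z$. Since $1/24\le\sum_j\rho_j\le1/12$, the sum of $\rho_i$ over the indices with $b(v_i)\le d$ is at least $1/48$. A given $i$ satisfies \eqref{index} with probability at least $\rho_i(1-6\sum_j\rho_j)\ge\rho_i/2$. These events are disjoint, and the bits are right with probability at least $1/8$. So Step~1 succeeds with probability at least $1/768$.

All generic vertices lie in $C$, so $|C|\ge t$. Put $k_0=\lfloor2r/|C|\rfloor$, so that $r\le|C|k_0\le2r$. A vertex $v\in C$ has $h(f(v))\le k_0$ with probability $k_0/(8r)$, and it shares its $f$-value with no other vertex of $e$. Given this event, some other vertex violates the requirements with probability at most $(|C|k_0+r)/(8r)\le3/8$. Summing over $v$, Step~2 succeeds with probability at least $5/64$.

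In Step~3, $\psi$ is injective on $D$ with probability at least $1-\binom{2d}2/p\ge1/2$. Independently, $f(e)$ is colored with probability at least $1-\exp(-128c_0)$. Finally, Step~4 succeeds with probability $1/(72q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The upper bound follows from \eqref{mono} and $\pi(H_3^r)\le1/r$. For the lower bound it suffices, again by \eqref{mono}, to treat $\ell=r-t$. A single rule may reject all extensions of some $\ell$-set. We therefore use many rules, and let each $r$-set select one by means of a key.

Put $B=20d$ and $L=d^2=\sqrt t$. Give each vertex $v$ a uniform label $a(v)\in\{0,1\}^B$, and write $s(e)=\sum_{v\in e}a(v)\in\Z^B$. If no coordinate of $s(e)$ is divisible by $L$, then $e$ has the \emph{key} $\kappa(e)=(\lfloor s_j(e)/L\rfloor)_{j\le B}$. Otherwise it has no key. When two $r$-sets share $r-1$ vertices, their vectors $s$ differ by at most $1$ in each coordinate. So if both have keys, the keys are equal.

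For $s\in\{0,\dots,r\}^B$, let $P_s(\kappa)$ be the probability that adding $t$ independent uniform labels to $s$ gives the key $\kappa$. The distribution $\mathrm{Bin}(t,1/2)$ is unimodal, and its point probabilities are at most $\sqrt{2/(\pi t)}<0.8/L$. Hence each residue class modulo $L$ has probability at most $3/L$, and any $L$ consecutive integers have probability at most $0.8$. For large $r$ we get
\begin{equation}\label{keys}
\sum_\kappa P_s(\kappa)\ge1-\frac{3B}L\ge\frac12,\qquad
\sum_\kappa P_s(\kappa)^2\le\max_\kappa P_s(\kappa)\le0.8^B\le2^{-6d}=O(r^{-6}).
\end{equation}

Choose an independent random rule $\omega_\kappa$ for each key $\kappa$. For a pattern $\tau$, let $\alpha(\tau,\omega)$ be the proportion of the $2^r$ bit vectors for which the rule $\omega$ accepts. If $\tau$ has at least $t$ generic vertices, then by Lemma~\ref{accept}, \eqref{keys} and Hoeffding's inequality,
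\begin{equation}\label{table}
\sum_\kappa P_s(\kappa)\,\alpha(\tau,\omega_\kappa)\ge\frac{c_1}{4r}
\end{equation}
fails with probability $\exp(-\Omega(r^4))$. There are only $\exp(O(r^2\log r))$ pairs $(s,\tau)$. We can therefore fix the rules $\omega_\kappa$, independently of $n$, so that \eqref{table} holds for all of them.

Now choose all labels $a(v)$, $\phi(w,u)$ and $\beta(A,v)$ uniformly and independently, attaching $\beta(A,v)$ to $A\cup\{v\}$. Let $e$ be an edge of $G$ if it has a key and $\omega_{\kappa(e)}$ accepts it. Then $G$ is local. The edges of a copy of $H_3^r$ would have the same key, so $G$ is $H_3^r$-free by Lemma~\ref{free}.

Fix an $(r-t)$-set $S$ and the labels of its subsets. Let $e=S\cup X$, where $X$ is a $t$-set that is disjoint from $S$ and meets both halves. For large $n$ there are at least $\frac12\binom nt$ such sets $X$. A vertex of $X$ fails to be generic only if one of at most $2r^2$ equalities holds, and each has probability $1/N$. So with probability at least $1-2r^2t/N\ge1/2$, all vertices of $X$ are generic. Since $X$ meets both halves, none of the $r$ bits of $e$ is attached to a subset of $S$, so these bits are uniform and independent. The pattern, the bits and $s(e)$ are independent of one another. Thus \eqref{table}, with $s=s(S)$, shows that $e\in G$ with probability at least $c_1/(8r)$. Lemma~\ref{local} gives
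$$\pi_{r-t}(H_3^r)\ge\frac{c_1}{16r},$$
which proves Theorem~\ref{main}.

\section{Range 2: The largest sets}\label{sec:top}
With only one or two free vertices, the keys above are no longer spread out enough. We use a different construction in each case.

\subsection{Proof of Theorem~\ref{links}}
Let $r$ be large, $m=\lceil\log r\rceil$ and $q=\lceil m\ln(4r)/c_0\rceil=O(\log^2r)$. Split $[n]$ into six almost equal parts indexed by the nonzero elements of $\Z_7$, and let $a(v)$ be the index of the part of $v$. Put
$$V_1=\{v:a(v)\in\{1,2,4\}\},\qquad V_2=\{v:a(v)\in\{3,5,6\}\}.$$
Note that $\{1,2,4\}+\{3,5,6\}=\Z_7$. We use the following independent labels.
\begin{itemize}
\item Each pair $uv$ with one vertex in each $V_i$ gets a uniform $\phi(uv)\in\Z_r$.
\item Each nonempty subset $A$ of $V_1$ or of $V_2$ gets a uniform $\zeta_A\in\Z_q$, and a coloring $\chi_A$ from Lemma~\ref{color} with $W=[n]$ and the above $m,q$.
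\end{itemize}
For such a set $A$ and a vertex $u$ on the other side, let $\Phi_A(u)=\sum_{v\in A}\phi(uv)$. An $r$-set $e$ with nonempty parts $e_i=e\cap V_i$ is an edge if
\begin{itemize}
\item[(i)] $\sum_{v\in e}a(v)=0$;
\item[(ii)] $\sum_{u\in e_1,\,v\in e_2}\phi(uv)=0$;
\item[(iii)] for both $A=e_1$ and $A=e_2$, all nonempty fibers of $\Phi_A$ on $e\setminus A$ are colored by $\chi_A$, and their colors sum to $\zeta_A$.
\end{itemize}

Suppose that $T-x,T-y,T-z$ are edges. By (i), the vertices $x,y,z$ lie on the same side. Let $A$ be the part of $T$ on the other side. For each of the three edges, the sum in (ii) equals $\sum_{u\in e\setminus A}\Phi_A(u)$. So $x,y,z$ lie in one fiber $K$ of $\Phi_A$ on $T\setminus A$. The other fibers are common to the three edges. By (iii), the sets $K-x,K-y,K-z$ have the same color under $\chi_A$, a contradiction.

Now fix an $(r-2)$-set $S$ and the labels of its subsets. At least $(1/36-o(1))n^2$ pairs $v_1\in V_1\setminus S$, $v_2\in V_2\setminus S$ give a set $e=S\cup\{v_1,v_2\}$ satisfying (i). Fix such a pair, and expose the labels $\phi$ between $\{v_1,v_2\}$ and $S$. The values of $\Phi_{e_2}$ on $S\cap V_1$ and of $\Phi_{e_1}$ on $S\cap V_2$ are uniform and independent. With probability at least $1-2r\binom rmr^{-m}\ge1-2r/m!\ge1/2$, neither function takes a value $m$ times there. In that event all fibers in (iii) have size at most $m$.

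Next expose $\phi(v_1v_2)$, which makes (ii) true with probability $1/r$. Finally expose $\chi_A$ and $\zeta_A$ for $A=e_1,e_2$, neither of which is a subset of $S$. All of the at most $r$ fibers are colored with probability at least $3/4$, and then both sums are right with probability $q^{-2}$. So $e$ is an edge with probability at least $3/(8rq^2)$, and Lemma~\ref{local} proves Theorem~\ref{links}.

\subsection{A code with marked elements}
For the codegree density, each edge must single out a vertex that may be the free one. The following code does this.

\begin{lemma}\label{code}
Let $r\ge3$ and $B=500r^4$. To each nonempty $A\subseteq[B]$ with $|A|\le r-1$ one can assign an element $a(A)\in[B]\setminus A$ so that the \emph{codewords} $A\cup\{a(A)\}$ have the following properties.
\begin{itemize}
\item[a)] Different sets $A$ give different codewords.
\item[b)] For every $E\subseteq[B]$, at most two of the sets $E$ and $E-c$, $c\in E$, are codewords.
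\end{itemize}
\end{lemma}
\begin{proof}
Choose the $a(A)$ uniformly and independently, so each possible value has probability at most $2/B$. A violation of a) prescribes two of these variables, and a violation of b) prescribes three. A given variable $a(A)$ occurs in at most $Br$ events of the first kind. To specify an event of the second kind containing it, we choose $a(A)$, the set $E$, the two other codewords, and the assigned element of each. This gives at most $B\cdot B\cdot(r+1)^2\cdot r^2\le4B^2r^4$ events. The events containing a given variable thus have total probability at most $4r/B+32r^4/B<1/12$. Every event involves at most three variables, so the local lemma applies.
\end{proof}

By a), each codeword $A\cup\{a(A)\}$ has a well-defined \emph{marked element} $a(A)$.

\subsection{Proof of Theorem~\ref{codeg}}
Split $[n]$ into $B$ almost equal \emph{cells}, indexed by $[B]$. The \emph{support} of a vertex set is the set of cells it meets. Let $N=r^2$, and choose uniform independent labels $\phi(w,u)\in\Z_N$ for all $(w,u)\in[n]^2$. An $r$-set $e$ with support $E$ is an edge if the following hold.
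\begin{itemize}
\item[(i)] $E$ is a codeword, and its marked cell contains exactly one vertex $w$ of $e$.
\item[(ii)] $\phi(w,\cdot)$ is injective on $e$, and $\sum_{u\in e}\phi(w,u)=0$.
\item[(iii)] If $c\in E$ and $E-c$ is a codeword whose marked cell contains exactly one vertex $w'$ of $e$, then $\sum_{u\in e}\phi(w',u)=0$.
\end{itemize}

Suppose that $T-x,T-y,T-z$ are edges, and let $E$ be the support of $T$. Call a vertex \emph{lonely} if it is the only vertex of $T$ in its cell. If at least two of $x,y,z$ are lonely, then the three supports are distinct and violate Lemma~\ref{code}~b). So we may assume that $x$ and $y$ are not lonely. Then $T-x$ and $T-y$ have support $E$. Let $w$ be the vertex given by (i) for $T-z$. We claim that
\begin{equation}\label{sums}
\sum_{u\in T-x}\phi(w,u)=\sum_{u\in T-y}\phi(w,u)=0.
\end{equation}
If $z$ is not lonely, then all three edges have the same marked cell, and \eqref{sums} follows from Observation~\ref{one} and (ii). If $z$ is lonely, in cell $c$, then $E-c$ is a codeword and $w$ is the only vertex of $T$ in its marked cell. In particular $w\ne x,y$, and \eqref{sums} follows from (iii). Now \eqref{sums} gives $\phi(w,x)=\phi(w,y)$, contradicting (ii) for $T-z$. So the $r$-graph is $H_3^r$-free.

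Fix an $(r-1)$-set $S$ with support $A$, and the labels of its subsets. For each of the at least $\lfloor n/B\rfloor$ vertices $w$ in cell $a(A)$, the set $e=S\cup\{w\}$ satisfies (i). The labels $\phi(w,u)$, $u\in e$, are uniform and independent. They sum to $0$ with probability $1/N$, and conditioned on this any two of them are still uniform and independent, because $r\ge3$. So (ii) holds with probability at least $\frac1N\big(1-\binom r2/N\big)\ge1/(2N)$.

By Lemma~\ref{code}~b), at most one cell $c$ is relevant in (iii). If there is none, or if $w'=w$, then (iii) asks for nothing further. Otherwise the label $\phi(w',w)$ has not been used so far, and it makes (iii) true with probability $1/N$. Lemma~\ref{local} yields
$$\pi_{r-1}(H_3^r)\ge\frac{1}{2BN^2}=\frac1{1000\,r^8},$$
which proves Theorem~\ref{codeg}.

\begin{thebibliography}{99}
\bibitem{Cle} F.~C. Clemen, Applications of sparse hypergraph colorings, arXiv:2406.01499.
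\bibitem{FPVV} V. Falgas-Ravry, O. Pikhurko, E. Vaughan and J. Volec, The codegree threshold of $K_4^-$, \emph{J. London Math. Soc.} 107 (2023).
\bibitem{FF} P. Frankl and Z. F\"uredi, An exact result for 3-graphs, \emph{Discrete Math.} 50 (1984).
\bibitem{GrS} R.~L. Graham and N.~J.~A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980).
\bibitem{GS} K. Gunderson and J. Semeraro, Tournaments, 4-uniform hypergraphs, and an exact extremal result, \emph{J. Combin. Theory Ser. B} 126 (2017).
\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).
\bibitem{LT} I. Leader and T.~S. Tan, Directed simplices in higher order tournaments, \emph{Mathematika} 56 (2010).
\bibitem{LM} A. Lo and K. Markstr\"om, $\ell$-degree Tur\'an density, \emph{SIAM J. Discrete Math.} 28 (2014).
\bibitem{MT} F. McSherry and K. Talwar, Mechanism design via differential privacy, \emph{Proc. 48th IEEE FOCS} (2007).
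\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{MZ} D. Mubayi and Y. Zhao, Co-degree density of hypergraphs, \emph{J. Combin. Theory Ser. A} 114 (2007).
\bibitem{PYZ} O. Pikhurko, J. Yang and X. Zhu, Tur\'an densities of hypergraph augmentations, arXiv:2610.11757.
\bibitem{RRS} C. Reiher, V. R\"odl and M. Schacht, On a generalisation of Mantel's theorem to uniformly dense hypergraphs, arXiv:1607.07068.
\bibitem{Sid} A. Sidorenko, Tur\'an numbers of $r$-graphs on $r+1$ vertices, arXiv:2205.02006.
\bibitem{YZ} J. Yang and X. Zhu, Near-optimal Tur\'an densities of $r$-graphs on $r+1$ vertices, arXiv:2608.18924.
\end{thebibliography}

\end{document}
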